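\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\one}{\mathbf 1}

\title{Recurrence and transience in multivariate juggling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We decide when the Unbounded Multivariate Juggling Markov Chain is recurrent,
for an arbitrary law of the throw height $\eta$ and any number $\ell\ne3$ of
balls. It is recurrent if and only if $\ell$ independent balls would land
together infinitely often. For $\ell\geq4$, this happens if and only if
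$\sum_n(\E\min(\eta,n))^{-\ell}=\infty$. Under a mild condition on the tail of
$\eta$, both criteria hold for all $\ell$, which proves a conjecture of Ayyer,
Bouttier, Corteel and Nunzi. Without it, we show that both can fail for three
balls.
\end{abstract}

\maketitle

\section{Introduction}

Random juggling was introduced by Warrington \cite{W}, who computed the
stationary distribution of a juggler throwing uniformly to bounded heights.
Leskel\"a and Varpanen \cite{LV} allowed unbounded heights and proved ergodicity
under a uniform integrability assumption. Ayyer, Bouttier, Corteel and Nunzi
\cite{ABCN} then let the juggler aim at the $(i+1)$-th free time with an
arbitrary probability $x_i$. Their main theorem is a product formula for the
invariant measure. It has since been carried over to several species and several
jugglers \cite{ABCLN} and to reverse juggling \cite{AL}.

The product measure is finite exactly when the mean height is finite, and the
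formula then describes the long-time behaviour of the chain. When the mean is
infinite, it does not even tell whether the juggler ever recovers the initial
pattern. This question is raised in \cite[Remark 3.8]{ABCN}, with the conjecture
that, for $\ell$ balls and $x_i$ of order $i^{-1-\alpha}$, $0<\alpha<1$, the
chain is recurrent if and only if $\ell(1-\alpha)\le1$. We know of no earlier
proof. The closest results concern simpler models. For independent renewal
processes with regularly varying tails, the same threshold is classical, see
\cite{GL} and the appendix of \cite{SW}. For the reflected random walk, to which
the case $\ell=2$ reduces, Peign\'e and Woess \cite{PW} proved recurrence when
the tail is square summable.

In this paper, we extend the product formula to measures that evolve in time,
and use it to settle the question for every height distribution when $\ell\ne3$.
We also prove the conjecture for all $\ell$. The exception $\ell=3$ is real: we
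construct a distribution for which three juggled balls keep coming back together
while three independent balls do not. We do not obtain a criterion covering all
distributions in that case. Our method is to test a hitting probability against
explicit signed measures. This is in the spirit of the Dirichlet and Thomson
principles for nonreversible chains \cite{GaL,La}, but we prove the little that
we need from that theory.

Section~\ref{sec:model} contains the model, the main theorem and the identity
for product measures. The criteria are proved in Section~\ref{sec:proof}, and
the counterexample is built in Section~\ref{sec:three}.
Section~\ref{sec:conc} lists what remains open.

\section{The Unbounded Multivariate Juggling Markov Chain}
\label{sec:model}

\subsection{Definition}

Fix a probability distribution $(x_n)_{n\ge0}$ with $x_0>0$, and set
$y_k=\sum_{n\ge k}x_n$. The \emph{height} of a throw is a random variable $\eta$
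with $\Prob(\eta=n+1)=x_n$. At each integer time the juggler catches at most one
of $\ell$ balls, and throws it so that it lands at the $\eta$-th future time at
which no other ball is due. Heights are independent. Thus
\begin{equation}\label{eq:flight}
 \text{duration of a flight}=\eta+\#\{\text{other balls caught during the flight}\}.
\end{equation}

As in \cite{ABCN}, we record for each ball the number of free times before it
lands. This gives an element of $\Par_\ell$, the set of sequences
$\lambda_1\ge\dots\ge\lambda_\ell\ge0$ of integers. For $\nu\in\Par_{\ell-1}$
and $n\ge0$, let
\[
 \nu^{(n)}=(\nu_1-1,\dots,\nu_{j-1}-1,n,\nu_j,\dots,\nu_{\ell-1}),
\]
where $j-1$ is the number of parts of $\nu$ larger than $n$.

\begin{Def}
The \emph{Unbounded Multivariate Juggling Markov Chain} (UMJMC) is the chain on
$\Par_\ell$ which goes from $\lambda$ to $(\lambda_1-1,\dots,\lambda_\ell-1)$ if
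$\lambda_\ell>0$, and from $(\nu,0)$ to $\nu^{(n)}$ with probability $x_n$. We
denote its transition matrix by $P$, and the state $(0,\dots,0)$ by $0$.
\end{Def}

For a sequence $a$ and a partition $\lambda$ with any number of parts, put
$a^\otimes(\lambda)=\prod_ia(\lambda_i)$. We use three facts from
\cite[Section 3.1]{ABCN}: the measure $w=y^\otimes$ is invariant, the chain is
irreducible if $x$ has infinite support, and it is positive recurrent if and
only if $\E\eta<\infty$.

\subsection{The recurrence criterion}

For $n\ge1$, define the truncated means
\[
 m(n)=\E\min(\eta,n)=\sum_{k<n}y_k,\qquad
 \mu(n)=\E[\eta;\eta\le n]=m(n)-ny_n .
\]
Let $u_n$ be the probability that a renewal process with increments $\eta$,
started at $0$, visits $n$. We consider the three series
\[
 A_\ell=\sum_{n\ge1}\frac1{m(n)^\ell},\qquad
 B_\ell=\sum_{n\ge1}\frac1{\mu(n)^2m(n)^{\ell-2}},\qquad
 I_\ell=\sum_{n\ge0}u_n^\ell .
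\]
The last one diverges if and only if $\ell$ independent renewal processes have
infinitely many common points.

\begin{thm}\label{thm:main}
Let $x$ be any probability distribution with $x_0>0$.
\begin{enumerate}
\item[(i)] For $\ell\ge4$, the UMJMC is recurrent if and only if $A_\ell=\infty$.
\item[(ii)] For $\ell\ne3$, it is recurrent if and only if $I_\ell=\infty$.
\item[(iii)] For every $\ell$, it is recurrent if $A_\ell=\infty$ and transient
if $B_\ell<\infty$. If $\inf_n\mu(n)/m(n)>0$, then the criteria of \emph{(i)}
and \emph{(ii)} hold for every $\ell$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:three}
There is a distribution $x$ with $x_0>0$ for which $A_3$ and $I_3$ are finite,
but the UMJMC with three balls is recurrent.
\end{thm}

\begin{exmp}
If $x_i$ is of order $i^{-1-\alpha}$ with $0<\alpha<1$, then $m(n)$ and $\mu(n)$
are both of order $n^{1-\alpha}$. The chain is therefore null recurrent for
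$\ell(1-\alpha)\le1$ and transient otherwise, as conjectured in \cite{ABCN}.
\end{exmp}

\begin{exmp}
If we only know that $y_n$ is regularly varying with index $-\alpha\in(-1,0)$,
Karamata's theorem gives $m(n)\sim ny_n/(1-\alpha)$ and
$\mu(n)\sim\alpha m(n)$. The chain is then recurrent if and only if
$\sum(ny_n)^{-\ell}=\infty$. For $\ell\ge2$ and
$y_n\sim n^{-1+1/\ell}(\log n)^\gamma$, this reads $\gamma\le1/\ell$.
\end{exmp}

If $\E\eta<\infty$ or $\ell=1$, the chain is recurrent and the three series
diverge. \textbf{We henceforth assume that $\E\eta=\infty$ and $\ell\ge2$.}
The symbol $\lesssim$ denotes inequality up to a constant depending only on
$\ell$, the letter $L$ always denotes a power of two, and $\|\cdot\|_1$ is the
norm of summable sequences. By condensation, $B_\ell$ is comparable to
$\sum_Lb_L$, where
\[
 b_L=\frac{L}{\mu(L)^2m(L)^{\ell-2}}\ \ge\ \frac{L}{m(L)^\ell}.
\]
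Let $U(n)=u_0+\dots+u_{n-1}$. Summing the identity
$\sum_{s\le t}u_sy_{t-s}=1$ over $t<n$ and over $t<2n$ gives the standard bounds
\begin{equation}\label{eq:U}
 n/m(n)\le U(n)\le2n/m(n).
\end{equation}

\subsection{Evolution of product measures}

Write $Sa(k)=a(k+1)$ and $\langle\rho,g\rangle=\sum_\lambda\rho(\lambda)g(\lambda)$.
For a bounded function $g$ on $\Par_\ell$, set
\[
 \delta g(\nu,n)=g(\nu^{(n)})-Pg(\nu,0),\qquad\text{so that}\quad
 \sum_nx_n\,\delta g(\nu,n)=0 .
\]
The next lemma is a time-dependent form of the telescoping argument by which the
product formula is proved in \cite{ABCN}.

\begin{lem}\label{lem:prod}
Let $a,a',J$ be summable real sequences with $a'=Sa+J$ and $\sum_nJ(n)=a(0)$.
Then
\begin{equation}\label{eq:prod}
 \langle a'^{\otimes},g\rangle-\langle a^\otimes,Pg\rangle
 =\sum_{\nu,n}a^\otimes(\nu)J(n)\,\delta g(\nu,n)+X,
\end{equation}
where
\[
 X=\sum_{\nu,n}J(n)\,g(\nu^{(n)})\prod_{\nu_i>n}a(\nu_i)
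 \Big(\prod_{\nu_i\le n}a'(\nu_i)-\prod_{\nu_i\le n}a(\nu_i)\Big).
\]
\end{lem}

\begin{proof}
We have
\[
 a'^\otimes(\lambda)-(Sa)^\otimes(\lambda)
 =\sum_{j=1}^\ell J(\lambda_j)\prod_{i<j}a(\lambda_i+1)\prod_{i>j}a'(\lambda_i).
\]
The pairs $(\lambda,j)$ are in bijection with the pairs $(\nu,n)$, through
$n=\lambda_j$ and
$\nu=(\lambda_1+1,\dots,\lambda_{j-1}+1,\lambda_{j+1},\dots,\lambda_\ell)$, and
then $\lambda=\nu^{(n)}$. Hence
\[
 \langle a'^\otimes,g\rangle=\langle(Sa)^\otimes,g\rangle
 +\sum_{\nu,n}a^\otimes(\nu)J(n)g(\nu^{(n)})+X .
\]
It remains to subtract
$\langle a^\otimes,Pg\rangle=\langle(Sa)^\otimes,g\rangle
+a(0)\sum_\nu a^\otimes(\nu)Pg(\nu,0)$.
\end{proof}

We shall apply this to the following function. Let $\Omega$ be a finite set of
states containing $0$, and let $g(\lambda)$ be the probability that the chain
started at $\lambda$ is at $0$ at some time before it leaves $\Omega$. Put
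$f=g-Pg$ and $e=f(0)$. Then $e$ is the probability, starting from $0$, of leaving
$\Omega$ before returning to $0$. As $\Omega$ increases to $\Par_\ell$, we have
$e\to0$ if and only if the chain is recurrent, and in that case $g\to1$
pointwise. For functions $\varphi(\nu,n)$ we use the scalar product
$(\varphi,\psi)=\sum_{\nu,n}w(\nu)x_n\varphi(\nu,n)\psi(\nu,n)$ and its norm
$\|\cdot\|$.

\begin{lem}\label{lem:energy}
We have $\langle w,|f|\rangle=2e$ and $\|\delta g\|^2\le2e$.
\end{lem}

\begin{proof}
The function $f$ vanishes on $\Omega\setminus\{0\}$ and is nonpositive outside
$\Omega$. Since $g$ has finite support and $w$ is invariant,
$\langle w,f\rangle=0$. As $w(0)=1$, the first claim follows. Next,
\[
 \|\delta g\|^2=\langle w,P(g^2)-(Pg)^2\rangle=\langle w,g^2-(Pg)^2\rangle
 =\langle w,f\,(g+Pg)\rangle\le2e .\qedhere
\]
\end{proof}

\section{Proof of the recurrence criterion}
\label{sec:proof}

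\subsection{Recurrence}

Here the test measures are the invariant measures of the finite chains obtained
by cutting off the highest throws.

\begin{prop}\label{prop:rec}
If $A_\ell=\infty$, then the UMJMC is recurrent.
\end{prop}

\begin{proof}
For $j\ge1$, let $v_j=2^{-j}$ and
\[
 a_j(k)=\max(y_k-v_j,0),\qquad s_j=\|a_j\|_1,\qquad F_j=v_js_j^{\ell-1}.
\]
The sequence $J_j=a_j-Sa_j$ satisfies $0\le J_j\le x$ and has sum
$1-v_j=a_j(0)$. We apply Lemma~\ref{lem:prod} with $a=a'=a_j$, so that $X=0$.
Since $\sum_nx_n\delta g(\nu,n)=0$, we may replace $J_j$ by $J_j-x$ in
\eqref{eq:prod}. If $\Omega$ contains the (finite) support of $a_j^\otimes$, we
obtain
\[
 (1-v_j)^\ell e=-(\varphi_j,\delta g),\qquad
 \varphi_j(\nu,n)=\frac{a_j^\otimes(\nu)}{w(\nu)}\cdot\frac{x_n-J_j(n)}{x_n},
\]
where only the $n$ with $x_n>0$ matter. Both fractions lie in $[0,1]$, so for
$i\le j$ we have $(\varphi_i,\varphi_j)\le s_i^{\ell-1}v_j=2^{i-j}F_i$. With
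$H=\sum_{j\le r}1/F_j$, it follows that $\|\sum_{j\le r}\varphi_j/F_j\|^2\le4H$.
For $\Omega$ large, Lemma~\ref{lem:energy} gives $2^{-\ell}eH\le\sqrt{8eH}$,
that is $e\lesssim1/H$.

It remains to see that $\sum_j1/F_j=\infty$. The ratio $m(n)/n$ decreases to
$0$, and $s_j=\max_n(m(n)-nv_j)$. If $v_j/2<m(n)/n\le v_j$, this maximum is
attained at an index at most $n$, so $m(n)\ge\max(s_j,nv_j/2)$. The contribution
of these $n$ to $A_\ell$ is at most
$\int_0^\infty\max(s_j,tv_j/2)^{-\ell}dt\le4/F_j$. All but finitely many $n$ are
covered in this way.
\end{proof}

\subsection{Transience}

We now transport a product measure to infinity, one dyadic scale at a time.
Let $Q$ be the transition matrix of the chain with one ball, so that
$aQ=Sa+a(0)x$ and $yQ=y$. For $K\ge1$ and $L\ge4$, define probability
distributions on the nonnegative integers by
\[
 \sigma_K(k)=\frac{\max(y_k-y_K,0)}{\mu(K)},\qquad
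 \pi_L=\frac{\mu(L)\,\sigma_L+y_L\,\one_{[0,L/2)}*\sigma_{L/2}}{\mu(L)+Ly_L/2},
\]
where $*$ is convolution. We need two lemmas about a single ball, which are
proved in Section~\ref{sec:tech}.

\begin{lem}\label{lem:q}
Let $q_0$ be a convex combination of $\pi_L$ and $\pi_{2L}$, and $q_t=q_0Q^t$.
For all $t$ and $k$,
\[
 q_t\le\frac{2y}{m(L)},\qquad\|q_{t+1}-q_t\|_1\lesssim\frac1L,\qquad
 \sum_{t<2L}|q_{t+1}(k)-q_t(k)|\lesssim\frac1{m(L)} .
\]
\end{lem}

\begin{lem}\label{lem:p}
There are real sequences $p_0,\dots,p_{2L}$ with $p_0=\pi_L-\pi_{2L}$ and
$p_{2L}=0$, such that $J_t=p_{t+1}-Sp_t$ has sum $p_t(0)$ and is of the form
\begin{equation}\label{eq:J}
 J_t(n)=\sum_{K\in\{L/2,L,2L\}}c_{t,K}\,\frac{x_n\one_{n<K}}{\mu(K)},
 \qquad|c_{t,K}|\lesssim1 .
\end{equation}
Moreover $|p_t|\lesssim y/\mu(L/2)$, $\|p_t\|_1\lesssim1$ and
$\sum_{t<2L}\|p_{t+1}-p_t\|_1\lesssim1$.
\end{lem}

\begin{prop}\label{prop:trans}
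If $\ell\ge3$ and $B_\ell<\infty$, then the UMJMC is transient.
\end{prop}

\begin{proof}
\emph{One scale.} Fix $L\ge4$ and $s\in[0,1]$, take $q_0=\pi_{2L}+sp_0$, and let
\[
 \rho_t=\frac{d}{d\varepsilon}(q_t+\varepsilon p_t)^\otimes\Big|_{\varepsilon=0}.
\]
Then $\int_0^1\rho_0\,ds=\pi_L^\otimes-\pi_{2L}^\otimes$ and $\rho_{2L}=0$.
Apply Lemma~\ref{lem:prod} with $a=q_t+\varepsilon p_t$,
$a'=q_{t+1}+\varepsilon p_{t+1}$ and $J=q_t(0)x+\varepsilon J_t$. The part
$q_t(0)x$ of $J$ does not contribute to the first sum in \eqref{eq:prod}.
Differentiating at $\varepsilon=0$ and summing over $t$, we get
\begin{equation}\label{eq:scale}
 \langle\rho_0,g\rangle=\sum_{t<2L}\Big(\langle\rho_t,f\rangle
 -\sum_{\nu,n}q_t^\otimes(\nu)J_t(n)\,\delta g(\nu,n)-X_t\Big),
\end{equation}
where $X_t$ is the derivative of $X$. We estimate the three terms.

First, $|\rho_t|\lesssim w/(\mu(L/2)m(L)^{\ell-1})$, so
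$\sum_t|\langle\rho_t,f\rangle|\lesssim e\,b_{L/2}$ by Lemma~\ref{lem:energy}.

Next, expand the difference of products in $X$ telescopically. Each term contains
the factor $J(n)$, one factor $(a'-a)(\nu_i)$ with $\nu_i\le n$, and $\ell-2$
factors $a$ or $a'$. The derivative falls on one of these. As $0\le g\le1$ and
$\|q_t\|_1=1$,
\[
 |X_t|\lesssim\sum_n|J_t(n)|\sum_{k\le n}|q_{t+1}(k)-q_t(k)|
 +q_t(0)\big(\|p_{t+1}-p_t\|_1+\|q_{t+1}-q_t\|_1\big).
\]
By \eqref{eq:J} and the definition of $\mu$, we have
$\sum_n(n+1)\max_t|J_t(n)|\lesssim1$. The two lemmas therefore give
$\sum_{t<2L}|X_t|\lesssim1/m(L)$.

In the middle term of \eqref{eq:scale} we may replace $\one_{n<K}$ by
$-\one_{n\ge K}$, again because $\sum_nx_n\delta g(\nu,n)=0$. After integration
over $s$, we arrive at
\begin{equation}\label{eq:onescale}
 \big|\langle\pi_L^\otimes-\pi_{2L}^\otimes,g\rangle-(\varphi_L,\delta g)\big|
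 \lesssim e\,b_{L/2}+\frac1{m(L)},
\end{equation}
for a function $\varphi_L$ satisfying
\[
 |\varphi_L(\nu,n)|\lesssim\Phi_L(\nu)\frac{\one_{n\ge L/2}}{\mu(L/2)},\qquad
 \Phi_L(\nu)=\int_0^1\sum_{t<2L}\frac{q_t^\otimes(\nu)}{w(\nu)}\,ds .
\]

\emph{Sum over scales.} We have $\sum_\nu w(\nu)\Phi_L(\nu)\le2L$ and
$\Phi_L\lesssim L/m(L)^{\ell-1}$. Hence, for powers of two $L\le L'$,
\[
 (|\varphi_L|,|\varphi_{L'}|)\lesssim\frac{L}{\mu(L/2)^2}\cdot
 \frac{L'y_{L'/2}}{m(L')^{\ell-1}} .
\]
Since $L'y_{L'/2}\le4(m(L'/2)-m(L'/4))$ and $\ell\ge3$, the sum of the last
fraction over $L'\ge L$ is at most
$4\int_{m(L/4)}^\infty z^{1-\ell}dz\lesssim m(L/2)^{2-\ell}$. So
$\|\sum_L|\varphi_L|\,\|^2\lesssim B_\ell$.

Now $\langle\pi_L^\otimes,g\rangle\to0$ as $L\to\infty$, because $g$ has finite
support and $m(L)\to\infty$. Summing \eqref{eq:onescale} over $L\ge L_0$ and
using Lemma~\ref{lem:energy}, we find
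\[
 \langle\pi_{L_0}^\otimes,g\rangle\lesssim
 \sqrt{eB_\ell}+eB_\ell+\sum_{L\ge L_0}\frac1{m(L)} .
\]
Suppose that the chain is recurrent, and let $\Omega$ increase to $\Par_\ell$.
Then $e\to0$, and the left-hand side tends to the total mass of
$\pi_{L_0}^\otimes$, which is at least $1/\ell!$. Thus
$1\lesssim\sum_{L\ge L_0}1/m(L)$ for every $L_0$. But $L/m(L)^\ell\le b_L$ is
bounded, so $\sum_L1/m(L)$ converges, a contradiction.
\end{proof}

\subsection{Comparison with independent balls}

Let $\chi(\theta)=\E e^{i\theta\eta}$. For $L\ge2$, let $\omega_L$ be the
supremum of $1/|1-\chi(\theta)|$ over $1/(2L)<|\theta|\le1/L$. Let $\omega_1$ be
its supremum over $1/2<|\theta|\le\pi$.

\begin{prop}\label{prop:indep}
We have
\begin{equation}\label{eq:omega}
 A_\ell\lesssim I_\ell\lesssim\sum_L\frac{\omega_L}{m(L)^{\ell-1}},\qquad
 \omega_L\lesssim\frac{Lm(L)}{\mu(L)^2},
\end{equation}
and hence $I_\ell\lesssim B_\ell$. For $\ell\ge4$, the series $A_\ell$, $I_\ell$
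and $B_\ell$ converge or diverge together.
\end{prop}

\begin{proof}
By \eqref{eq:U} and Hardy's inequality,
$A_\ell\le\sum_n(U(n)/n)^\ell\lesssim I_\ell$.

For $r<1$ and $F=\E(re^{i\theta})^\eta$, we have
$\sum_{t\in\mathbb Z}u_{|t|}r^{|t|}e^{it\theta}=(1-|F|^2)/|1-F|^2\ge0$. So the
$u_{|t|}$ are the Fourier coefficients of a probability measure on the circle.
Since $x_0>0$, this measure has away from $0$ the density
$\omega=(1-|\chi|^2)/|1-\chi|^2\le2/|1-\chi|$ with respect to $d\theta/2\pi$.
Integrating the Fej\'er kernel of order $L$ shows that $[-1/L,1/L]$ has mass
$\lesssim U(L)/L\lesssim1/m(L)$. In particular there is no atom at $0$. By
Fej\'er summation, $I_\ell\le\|\omega^{*\ell}\|_\infty$. In the convolution
integral, single out the variable of largest modulus. If it lies in the range
defining $\omega_L$, its factor is at most $2\omega_L$, and each of the other
$\ell-1$ variables ranges over a set of mass $\lesssim1/m(L)$. This proves the
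second inequality.

Put $R=\operatorname{Re}(1-\chi(\theta))\ge x_0(1-\cos\theta)$. This gives the
bound on $\omega_1$. For $L\ge2$ and $1/(2L)<\theta\le1/L$,
\[
 \E[\sin\theta\eta;\eta\le L]\ge\theta\mu(L)/2,\qquad
 \big|\E[\sin\theta\eta;\eta>L]\big|\le\sqrt{2y_LR},
\]
the latter by the Cauchy--Schwarz inequality. So either
$|\operatorname{Im}\chi(\theta)|\ge\theta\mu(L)/4$ or
$R\ge\theta^2\mu(L)^2/(32y_L)$. As $\mu(L)$ and $Ly_L$ are at most $m(L)$, both
cases give the bound on $\omega_L$.

Finally, let $\ell\ge4$ and $A_\ell<\infty$, so that $\alpha_L=L/m(L)^\ell$ is
summable. If $\mu(L)\ge m(L)/2$, then $b_L\le4\alpha_L$. Otherwise
$\mu(L)/y_L<L$, and $\mu(L)/y_L\ge1$ for $L$ large. Let $r<L$ be the largest power
of two not exceeding $\mu(L)/y_L$. Then $m(r)\le\mu(L)+ry_L\le2\mu(L)$ and
$\mu(L)/m(L)\le\mu(L)/(Ly_L)\le2r/L$. Therefore
\[
 b_L=\frac L{\mu(L)^\ell}\Big(\frac{\mu(L)}{m(L)}\Big)^{\ell-2}
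 \lesssim\alpha_r\Big(\frac rL\Big)^{\ell-3}.
\]
The right-hand side is summable over all pairs $r<L$ of powers of two, so
$B_\ell<\infty$.
\end{proof}

\begin{prop}\label{prop:two}
For $\ell=2$, the UMJMC is recurrent if and only if $I_2=\infty$.
\end{prop}

\begin{proof}
Observe the chain when it is in a state $(d,0)$. The next such state has $d$
replaced by $d-\eta$ if $\eta\le d$, and by $\eta-d-1$ otherwise. So $D=d+1/2$
performs the reflected random walk $D\mapsto|D-\eta|$. Start it at $1/2$, and let
$D'$ be the same walk, with the same increments, started at $0$. As in
\cite{PW}, we use that these maps are $1$-Lipschitz, so that $|D-D'|\le1/2$ at
all times. If $D'=0$ then $D=1/2$. If $D=1/2$ then $D'\in\{0,1\}$, and $D'$ goes
from $1$ to $0$ with probability $x_0>0$. Hence $D$ returns to $1/2$ infinitely
often if and only if $D'$ returns to $0$ infinitely often. Now $D'$ is the
distance between two independent renewal processes when we always advance the one
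that is behind. Its zeros correspond to their common points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first sentence of (iii) follows from Propositions~\ref{prop:rec}
and~\ref{prop:trans}, except for transience when $\ell=2$, which follows from
Propositions~\ref{prop:indep} and~\ref{prop:two}. If $\ell\ge4$ or
$\inf\mu/m>0$, the three series converge or diverge together. This gives (i), the
rest of (iii), and (ii) for $\ell\ge4$. Proposition~\ref{prop:two} completes (ii).
\end{proof}

\subsection{Technical proofs}
\label{sec:tech}

\begin{proof}[Proof of Lemma~\ref{lem:q}]
The sequence $h=\one_{[0,L/2)}*\sigma_{L/2}$ is at most $1$ and vanishes outside
$[0,L)$. So the numerator of $\pi_L$ is at most $y$, while its denominator is at
least $m(L)/2$. As $yQ=y$, the first bound follows.

We have $\|hQ-h\|_1\le\|Sh-h\|_1+h(0)\le3$ and
$\mu(L)(\sigma_LQ-\sigma_L)=x\one_{[L,\infty)}-y_Lx$. Hence
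$\|\pi_LQ-\pi_L\|_1\le10y_L/m(L)\le10/L$. Since $q_{t+1}-q_t=(q_1-q_0)Q^t$, we
get the second bound.

The one-ball chain visits $k$ at most once per flight, so
$\sum_{t<2L}Q^t(k',k)\le1+U(2L)\lesssim L/m(L)$ for all $k'$, by \eqref{eq:U}.
Multiplying by $\|q_1-q_0\|_1$ gives the third bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:p}]
For a nonincreasing probability distribution $\beta$ on $[0,2L)$ and
$K\in\{L/2,L,2L\}$, put $\Delta(\beta,K)=\beta*\sigma_K-\sigma_K$. Since
convolution is commutative,
\[
 \sigma_K-\sigma_{K'}=\Delta(\sigma_K,K')-\Delta(\sigma_{K'},K).
\]
Also $\pi_L-\sigma_L=c\,(\Delta(\beta,L/2)+\sigma_{L/2}-\sigma_L)$, with $\beta$
uniform on $[0,L/2)$ and $c\in[0,1]$, and likewise for $\pi_{2L}$. Thus
$\pi_L-\pi_{2L}$ is a combination of eight sequences $\Delta(\beta,K)$ with
coefficients in $[-1,1]$.

For one such sequence, write $\delta_r$ for the unit mass at $r$, and set
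\[
 p_t=\sum_{r>t}\beta(r)\,(\delta_{r-t}*\sigma_K-\sigma_K),\qquad
 \bar\beta(t)=\sum_{r>t}\beta(r).
\]
Then $p_0=\Delta(\beta,K)$, $p_{2L}=0$, $\|p_t\|_1\le2$, and
\[
 p_{t+1}-Sp_t=-\bar\beta(t)(\sigma_K-S\sigma_K)
 =-\bar\beta(t)\,\frac{x\one_{[0,K)}}{\mu(K)} .
\]
This has sum $-\bar\beta(t)\sigma_K(0)=p_t(0)$. As $\beta$ is nonincreasing,
$\|p_{t+1}-p_t\|_1\le2\beta(t+1)$, whose sum over $t$ is at most $2$.

Taking the combination of these eight families gives all claims but the pointwise
bound. For that one, we have $|p_0|\le Cy$ and $|J_t|\le Cx$ with
$C=8/\mu(L/2)$. Since $Sy+x=y$, induction gives $|p_t|\le Cy$.
\end{proof}

\section{The case of three balls}
\label{sec:three}

We prove Theorem~\ref{thm:three}. The idea is that balls which mostly make long
throws of one fixed height $N$ stay in phase for a long time. Their relative
phases perform a planar random walk, whose returns to the origin produce a
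logarithmic gain. We add a rare height $N'$, which makes one ball skip $M$ rounds.
Meanwhile the two others pass each other once per round, and by
\eqref{eq:flight} this delays them by $M$ in total. We choose $N'$ so as to
compensate for this delay. Independent balls are not delayed, and are thrown out
of phase.

\subsection{Definition}

Take $v_1>0$ small and $\Prob(\eta=1)=\mu_1=1-v_1$. Given $v_j$ and $\mu_j$, set
\begin{gather*}
 T_j=\mu_j/v_j,\qquad M_j=\lceil T_j^9\rceil,\qquad\kappa_j=T_j^{-15},\qquad
 N_j=\lceil e^{(\log T_j)^3}\rceil,\\
 N_j'=\lceil M_j(N_j+T_j+1)\rceil,\qquad
 v_{j+1}=\Big(\frac{\log(v_jN_j)}{v_jN_j}\Big)^2,\\
 \Prob(\eta=N_j')=\kappa_jv_j,\qquad\Prob(\eta=N_j)=(1-\kappa_j)v_j-v_{j+1},\qquad
 \mu_{j+1}=\E[\eta;\eta\le N_j'].
\end{gather*}
Then $\mu_{j+1}\sim v_jN_j$ and
$T_{j+1}\sim\mu_{j+1}^3/(\log\mu_{j+1})^2=N_j^{3-o(1)}$. For $v_1$ small enough
this defines a probability distribution, with $N'_j<T_{j+1}<N_{j+1}$ and
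$v_j=\Prob(\eta\ge N_j)$.

We fix a large $j$ and drop it from the notation when possible. Call a height
\emph{short} if it is less than $N$, and \emph{long} otherwise. Short heights are
at most $T$, and $\E[\eta;\eta\text{ short}]=vT$. We have
\begin{equation}\label{eq:par}
 a_j:=\frac{T}{\mu_j^3}=\frac1{v^3T^2}\asymp\frac1{(\log T)^2},\qquad
 \frac1v\lesssim T^{2/3},\qquad\frac{v_{j+1}}{v}\lesssim\frac{T^3}{N^2}.
\end{equation}

\subsection{Independent balls}

\begin{lem}\label{lem:detune}
For $T/(2N)\le\theta\le T^{-10}$, we have $|1-\chi(\theta)|\ge vT^{5/2}\theta^2$.
\end{lem}

\begin{proof}
Let $\gamma,\gamma'\in[-\pi,\pi]$ be congruent to $N\theta,N'\theta$ modulo
$2\pi$. By \eqref{eq:par},
\[
 (1-\chi(\theta))/v=-iT\theta+(1-\kappa)(1-e^{i\gamma})+\kappa(1-e^{i\gamma'})
 +O(T^2\theta^2).
\]
Suppose that this has modulus less than $\varepsilon=T^{5/2}\theta^2$. The real
part gives $\gamma^2\lesssim\varepsilon$ and $\kappa\gamma'^2\lesssim\varepsilon$,
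so $|\gamma'|\lesssim T^{35/4}\theta$. The imaginary part then gives
$\gamma+T\theta=O(\varepsilon+\sqrt{\kappa\varepsilon})=o(\theta)$. By the choice
of $N'$,
\[
 \gamma'\equiv M(\gamma+T\theta)+M\theta+O(\theta)=(1+o(1))M\theta\pmod{2\pi}.
\]
Since $M\theta=o(1)$, we get $\gamma'\sim T^9\theta$, a contradiction.
\end{proof}

We now bound the terms $\omega_L/m(L)^2$ of \eqref{eq:omega}. For $T\le L<N$ we
have $\mu(L)=\mu_j$ and $m(L)\ge vL$, so each term is $\lesssim a_j$. For
$T^{10}\le L\le N/T$, Lemma~\ref{lem:detune} improves this to $a_jT^{-1/2}$. For
$N\le L<T_{j+1}$ we have $\mu(L)\gtrsim\mu_{j+1}$, so the terms are
$\lesssim L/\mu_{j+1}^3$ and their sum is $\lesssim a_{j+1}$. The range
$T_j\le L<T_{j+1}$ thus contributes
\[
 \lesssim a_j(\log T_j+T_j^{-1/2}\log N_j)+a_{j+1}\lesssim1/\log T_j .
\]
This is summable in $j$. Hence $I_3<\infty$, and $A_3<\infty$ by
\eqref{eq:omega}.

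\subsection{Juggled balls}

Start the chain at $0$, and let $G$ be its expected number of visits to $0$. We
shall show that $G\gtrsim a_j\log N_j\asymp\log T_j$ for all large $j$, so that
$G=\infty$.

\subsubsection{Cycles, rounds and blocks}

Give each ball its own sequence of independent heights. Cut the sequence into
\emph{cycles}, each made of some short throws followed by one long throw. The sum
$\tau$ of the short heights of a cycle has mean $T$. Moreover
$\E[e^{\eta/4T};\eta\text{ short}]\le1-v/2$, whence $\E e^{\tau/4T}\le2$. The
number of throws in a cycle is geometric with mean $1/v$. These two variables are
independent of the long height.

In the following definitions, heights larger than $N'$ are counted as $N$. The
first cycle of each ball belongs to \emph{round} $0$. If a cycle belongs to round
$k$, the next cycle of that ball belongs to round $k+1$ or $k+M$, according as
the long height is $N$ or $N'$. Let $K\ge1$ be the next round in which all three
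balls are present. The cycles of rounds $0,\dots,K-1$ form the first
\emph{block}. Later blocks are defined in the same way, and are independent and
identically distributed.

Consider one block, with its rounds numbered from $0$. Let $n$ be its number of
throws and $Y$ its number of throws of height $N'$. Then $K\le\max(1,MY)$. After
a throw of height $N'$, the block ends within $M$ rounds unless one of at most
$3M$ further cycles has another. Hence
$\Prob(Y\ge k)\le3\kappa(3M\kappa)^{k-1}$. Put
\[
 W=\sum_{\text{cycles}}\tau+2n+Y(N'-MN).
\]
For fixed $r$, we have $\E[W^r\mid Y]=O(((1+MY)T)^r)$, so $\E W^r=N^{o(1)}$. Call
the block \emph{bad} if it contains a height larger than $N'$ or if $W>N^{1/2}$,
and \emph{good} otherwise. The expected number of cycles in a block is bounded,
so \eqref{eq:par} and the fourth moment of $W$ give
$\Prob(\text{bad})\le N^{-2+o(1)}$.

Let $z=(z_1,z_2,z_3)$ be the times at which the balls begin the block, and
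$z+\zeta$ the times at which they begin the next one. We regard such vectors
modulo $(1,1,1)$, as points of a planar lattice, and write $|z|$ for the
Euclidean norm of the projection on $\{z_1+z_2+z_3=0\}$. We only consider
$|z|\le N^{1/4}$. In a good block, \eqref{eq:flight} shows that the catches of
ball $i$ in round $k$ lie in $z_i+kN+[0,W]$. So the rounds are separated in time,
$\zeta$ is determined by $z$ and the block, and $|\zeta|\lesssim W$.

\subsubsection{The ideal schedule}

List the catches of the block, together with the first catch of each ball in
round $K$. We list them round by round, and within a round ball by ball, in the
order of $z_1,z_2,z_3$. Give each flight the duration \eqref{eq:flight}, counting
the balls that are \emph{listed} during it. Let $z_i+t_{i,k}$ be the resulting
time at which ball $i$ begins round $k$, if it is present in that round. Put
\[
 \zeta^\circ_i=t_{i,K},\qquad
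 \Lambda=\max_{k\le K}\max_{i,i'}|t_{i,k}-t_{i',k}|+\max_{\text{cycles}}\tau\le2W .
\]
These variables depend on $z$ only through its order, and
$|\zeta^\circ|\lesssim\Lambda$. Let $\mathcal C_z$ be the event that
$|z_i-z_{i'}|\le\Lambda$ for some $i\ne i'$. If the block is good and
$\mathcal C_z$ fails, the ideal times are in the order of the list. They then
satisfy \eqref{eq:flight}, which determines the schedule throw after throw, so
$\zeta=\zeta^\circ$. In any case the two durations of a flight differ by at most
$2$. Thus, for a good block,
\begin{equation}\label{eq:wall}
 |\zeta-\zeta^\circ|\lesssim n\one_{\mathcal C_z}.
\end{equation}

\begin{lem}\label{lem:mom}
For each order of $z$, the planar vector $\zeta^\circ$ has mean zero and
covariance matrix $\sigma^2\mathrm{Id}+O(T^{1/2})$, where $\sigma^2\lesssim T^2$.
Moreover $\E[n\Lambda]\lesssim T^{5/3}$.
\end{lem}

\begin{proof}
We have $\zeta_i^\circ=H_i+\sum_{i'\ne i}O_{ii'}$, where $H_i$ is the sum of the
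heights of ball $i$, and $O_{ii'}$ is the number of its flights during which $i'$
is listed. Suppose that $z_i<z_{i'}$. The list restricted to these two balls
starts with $i$ and ends with $i,i'$. So $O_{ii'}$ and $O_{i'i}$ both equal the
number of places where $i'$ is immediately followed by $i$. This number is
computed by the same rule for each pair, and the heights of the three balls in a
block are exchangeable. Hence all the $O_{ii'}$ have the same mean, as do all the
$H_i$. So $\E\zeta^\circ$ is a multiple of $(1,1,1)$.

If $Y=0$, then $K=1$ and $\zeta_i^\circ=\tau_i+N+2$ with independent $\tau_i$.
This event contributes $\sigma^2\mathrm{Id}$ to the covariance, with
$\sigma^2=\Prob(Y=0)\operatorname{Var}\tau$, and $O(T/v)=O(T^{5/3})$ to
$\E[n\Lambda]$.

If $Y=1$, then one ball $h$ is thrown to height $N'$ in round $0$, and $K=M$.
Each of the two others is listed during every long flight of its partner. With
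$\tau_{i,r}$ the value of $\tau$ for ball $i$ in round $r$, we get, for $i\ne h$,
\begin{align*}
 t_{i,k}&=k(N+T+1)+\sum_{r<k}(\tau_{i,r}-T)+O(1),\\
 t_{h,M}&=M(N+T+1)+\tau_{h,0}+O(1).
\end{align*}
Doob's inequality gives $\E[\Lambda^2\mid Y=1]\lesssim MT^2$, while
$\E[n^2\mid Y=1]\lesssim M^2T^2$. Therefore
$\E[\Lambda^2+n\Lambda;Y=1]\lesssim\kappa M^{3/2}T^2\lesssim T^{1/2}$.

Finally,
$\E[\Lambda^2+n\Lambda;Y\ge2]\lesssim\E[W^2;Y\ge2]\lesssim\kappa^2M^3T^2\lesssim1$.
\end{proof}

\subsubsection{Counting returns}

We use the classical logarithmic test function for planar walks. Let
$R_0=N^{1/8}$, $R_1=N^{1/4}$ and
\[
 r(z)=(R_0^2+|z|^2)^{1/2},\qquad V(z)=\log\frac{(R_0^2+R_1^2)^{1/2}}{r(z)},\qquad
 D(z)=V(z)-\E[V(z+\zeta);\text{good}].
\]
With $r=r(z)$, the $k$-th derivatives of $V$ at $z$ are $O(r^{-k})$ for
$1\le k\le3$, and its Laplacian is $-2R_0^2/r^4$. For every $\zeta$,
\[
 V(z)-V(z+\zeta)\le-\nabla V(z)\cdot\zeta-\tfrac12\nabla^2V(z)(\zeta,\zeta)
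 +O(|\zeta|^3/r^3).
\]
Indeed, this is Taylor's formula if $|\zeta|\le r/2$, and otherwise the left-hand
side is at most $|\zeta|/r$. On good blocks, we replace $\zeta$ by $\zeta^\circ$
in the first two terms, using \eqref{eq:wall}. By the Cauchy--Schwarz inequality,
bad blocks change the expectations by at most $N^{-1+o(1)}$. Lemma~\ref{lem:mom}
then yields, for $|z|\le R_1$,
\begin{equation}\label{eq:D}
 D(z)\lesssim\frac{T^2R_0^2}{r^4}+\frac{T^{1/2}}{r^2}
 +\E\Big[\one_{\mathcal C_z}\Big(\frac nr+\frac{W^2}{r^2}\Big)\Big]
 +\frac{\E W^3}{r^3}+N^{-1+o(1)}.
\end{equation}
We sum this over the $O(N^{1/2})$ lattice points with $|z|\le R_1$, treating each
of the six orders separately. The points for which $\mathcal C_z$ holds lie on
$O(\Lambda)$ lattice lines. On each line, $\sum1/r\lesssim\log N$ and
$\sum1/r^2\lesssim1/R_0$. Since $\log N\sim(\log T)^3$, we obtain
\begin{equation}\label{eq:sumD}
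 \sum_{|z|\le R_1}\max(D(z),0)\lesssim T^2+T^{5/3}\log N+N^{-1/8+o(1)}\lesssim T^2 .
\end{equation}

Follow the blocks until one is bad, in which case we set the value of $V$ to $0$,
or until $|z|>R_1$, in which case $V\le0$. The number of blocks followed has
finite mean, and the increments of $V$ are bounded. The first block has
$z=(0,1,2)$, where $V\gtrsim\log N$, and $D\le1$ by \eqref{eq:D}. Optional
stopping gives
\begin{equation}\label{eq:stop}
 \log N\lesssim1+\sum_{|z|\le R_1}\mathcal N(z)\max(D(z),0),
\end{equation}
where $\mathcal N(z)$ is the expected number of later blocks that we follow and
that begin at $z$.

At time $\min_iz_i-\lfloor N/2\rfloor$ before such a block, the three balls are
in their last flights. The chain is then in a state $\lambda$ determined by the
lattice point $z$. All parts of $\lambda$ exceed $T$, so $w(\lambda)\le v^3$.
Since $w$ is invariant and $w(0)=1$, the expected number of visits to $\lambda$
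in an excursion from $0$ is at most $w(\lambda)$ \cite[Theorem 1.7.6]{No}. Hence
$\mathcal N(z)\le Gv^3$. Now \eqref{eq:sumD} and \eqref{eq:stop} give
$\log N\lesssim Gv^3T^2=G/a_j$, as announced. This completes the proof of
Theorem~\ref{thm:three}.\qed

\section{Conclusion and discussion}
\label{sec:conc}

The only finite number of balls for which recurrence is not fully characterized
is three. There Theorem~\ref{thm:main} leaves open the distributions with
$A_3<\infty=B_3$, and Theorem~\ref{thm:three} rules out the two natural criteria.
The counterexample rests on an arithmetic relation between two heights, so we
expect that an exact criterion must involve more than the size of the tail.

For infinitely many balls, the same question is asked in
\cite[Section 3.2]{ABCN}, and the answer can be read from work of Pitman and Tang
\cite{PT}. Started from the empty partition, that chain is empty again at time
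$n$ exactly when their $p$-shifted permutation, with $p_i=x_{i-1}$, maps
$\{1,\dots,n\}$ to itself. They show that this has probability
$\prod_{k=1}^n(1-y_k)$. The chain is therefore recurrent if and only if the sum
of these products diverges.

Finally, recurrence implies that $w$ is the only invariant measure up to a
constant factor. We have neither used nor proved uniqueness in the transient
case, where it would be interesting to determine the Martin boundary.

\end{document}
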